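\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{9pt}{9pt}{}{}{\bfseries}{:}{.6em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
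\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\bf Resonant Mall bundles and flat connections\\[3mm]
on Hopf and Kato manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A {\bf global spherical shell} in a compact complex manifold is a holomorphically embedded neighbourhood of the unit sphere of $\C^n$, $n\geq 2$, with connected complement. Hopf manifolds are the basic examples. Ornea and Verbitsky proved that non-resonant Mall bundles on Hopf manifolds of dimension at least 3 are flat. We determine exactly which bundles are flat, on every manifold with a global spherical shell and for every complex Lie structure group. A bundle is flat if and only if it has a holomorphic connection, and if and only if it is Mall and a finite jet of its factor of automorphy is equivalent to a constant. Each holomorphic connection determines a canonical flat one, so the first equivalence passes to finite unramified quotients. Whenever there is a resonance, a general Mall bundle has no holomorphic connection. For Mall bundles, the criterion extends to all manifolds of dimension at least 3 with a non-separating strictly pseudoconvex hypersurface, such as LCK manifolds with potential. We also classify all holomorphic connections, flat or not, on Hopf manifolds.
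\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Mall bundles and the non-resonance theorem}

Let $\gamma$ be an automorphism of $\C^n$, $n\geq2$, whose iterates converge to $0$ uniformly on compact sets. The quotient $H=(\C^n\backslash 0)/\langle\gamma\rangle$ is {\bf a Hopf manifold}. Following Ornea and Verbitsky \cite{OV}, a holomorphic vector bundle on $H$ is {\bf a Mall bundle} if it becomes trivial on $\C^n\backslash 0$; the cohomology of these bundles was computed in \cite{Mall}. Such a bundle is given by a factor of automorphy $A:\C^n\to\GL_r(\C)$. Write $\alpha_i$ for the eigenvalues of $D_0\gamma$ and $\beta_j$ for those of $A(0)$. {\bf A resonance} of order $|k|=\sum k_i\geq1$ is a relation
\begin{equation}\label{eq:res}
\beta_p=\beta_q\,\alpha_1^{k_1}\cdots\alpha_n^{k_n},\qquad k_i\in\Z^{\geq0}.
\end{equation}

The main theorem of \cite[\S5.4]{OV} says that, for $n\geq3$, flat bundles are Mall and non-resonant Mall bundles are flat. The resonant case is left open there. In \cite[\S1.2]{OV} the authors ask which resonant Mall bundles have holomorphic connections, whether some Mall bundle has none, and whether connections with non-zero curvature occur.

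\subsection{Flatness without the non-resonance assumption}

We answer these questions and replace the two implications by an equivalence. Throughout, $G$ is an arbitrary complex Lie group with Lie algebra $\fg$. A {\bf $G$-bundle} is a holomorphic principal bundle, and it is called {\bf flat} if it admits a flat holomorphic connection. Vector bundles correspond to $G=\GL_r(\C)$.

Let $M$ be a Hopf manifold of any dimension $n\geq2$ or, more generally, a manifold with a global spherical shell (a Kato manifold). Our main result (Theorems \ref{thm:criterion} and \ref{thm:main}) is that for every $G$-bundle $P$ on $M$ the following are equivalent.
\begin{itemize}
\item $P$ admits a holomorphic connection.
\item $P$ is flat.
\item $P$ is Mall, and its factor of automorphy can be made constant up to order $d$ at the attracting point, where $d$ is the highest order of a resonance.
\end{itemize}
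For vector bundles the jet condition is a finite system of linear equations. It is empty when there are no resonances, and this case is the theorem of \cite{OV}. The flat connection we obtain from a holomorphic one is canonical. For this reason the first two conditions remain equivalent on finite unramified quotients of $M$, for instance on secondary Hopf manifolds.

No weaker condition on $A(0)$ can replace non-resonance. For {\em every} resonant value of $A(0)$, the flat bundles are cut out by a proper algebraic subvariety in the space of $d$-jets of $A$, and the others have no holomorphic connection (Corollary \ref{cor:sharp}). On a Hopf manifold we also classify the pairs $(P,\nabla)$, and find which bundles carry connections with non-zero curvature (Theorem \ref{thm:hopf}).

For Mall bundles the sphere plays no special role. When $n\geq3$, Theorem \ref{thm:criterion} and Corollary \ref{cor:sharp} hold on any compact complex manifold with a non-separating strictly pseudoconvex hypersurface. This includes the submanifolds of Hopf manifolds, that is, the locally conformally K\"ahler (LCK) manifolds with potential \cite{Book}. When the hypersurface is not a sphere, we make no claim about non-Mall bundles or about surfaces.

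\subsection{Atiyah's question and related work}

The question whether a bundle with a holomorphic connection has a flat one goes back to Atiyah \cite{At}. Biswas and Dumitrescu \cite{BD} answered it positively for affine algebraic groups over K\"ahler Calabi--Yau manifolds. For general complex Lie groups the answer is negative already over tori, by examples of Murakami (see \cite{B1}).

On Hopf manifolds, the closest result besides \cite{OV} is due to McKay \cite{McK}. He proved that $H$ is linear as soon as $TH$ has a holomorphic connection, and that a Hopf manifold with a holomorphic parabolic geometry has a flat one. In particular, his work already shows that the tangent bundle of a non-linear Hopf manifold is a Mall bundle without connections. Madera \cite{Mad} extended the method of \cite{OV} to resonant contractions, obtaining flat Cartan geometries and the Poincar\'e--Dulac theorem. These papers concern geometric structures on $H$, while our bundles are arbitrary.

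A proof of the global spherical shell conjecture was announced in \cite{GSS}. We do not use it. Granting it, Theorem \ref{thm:main} covers all class VII surfaces except the Inoue surfaces with $b_2=0$ and their blow-ups.

\subsection{The radial gauge}

If $\gamma$ is linear, parallel transport along the rays from $0$ commutes with $\gamma$, whatever the curvature. This classical ``radial gauge'' makes the factor of automorphy constant. For a non-linear $\gamma$, the rays can be replaced by the orbits of a weighted Euler field. Extracting such a field from an invertible contraction is a known device; see \cite{OV2} and the references there.

The contraction attached to a Kato manifold is usually not invertible, and we have no Euler field to work with. We therefore divide the local ring by the functions which decay very fast under iteration. On the finite-dimensional quotient the contraction is invertible, and an Euler derivation exists. We construct the radial gauge there. The remaining error decays fast, and an infinite product of Koenigs type removes it. Similar limits are used for continuous-time cocycles in \cite{EJK}.

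\section{Preliminaries on global shells}

\subsection{The contraction associated with a shell}

\begin{definition}
Let $M$ be a compact connected complex manifold of dimension $n\geq2$. {\bf A global shell} is a compact connected smooth strictly pseudoconvex real hypersurface $\Sigma\subset M$ such that $M\backslash\Sigma$ is connected. It is {\bf spherical} if a biholomorphism defined near $\Sigma$ takes it to the unit sphere of $\C^n$. {\em We always assume that $\Sigma$ is spherical or $n\geq3$.}
\end{definition}

The following construction is due to Kato \cite{K1,K2}. The hypersurface $\Sigma$, with its neighbourhood, bounds a relatively compact Stein domain $X$ in a normal Stein space with isolated singularities. In the spherical case $X$ is the unit ball, and for $n\geq3$ this is the filling theorem of \cite{Ro,AS}. Let $C\subset X$ be a thin open collar of the boundary. By the Hartogs theorem for coherent sheaves of depth $\geq2$ \cite[Chapter I]{BS}, holomorphic functions on $C$ extend to $X$, and holomorphic 1-forms on $C$ extend to the smooth locus $X_{reg}$.

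Cutting $M$ along $\Sigma$ gives a compact manifold $N$ with a convex boundary component $\Sigma_+$ and a concave one $\Sigma_-$. Glue a copy $\sigma(\overline X)$ of $\overline X$ to $\Sigma_-$, and let $\hat X$ be the interior of the result. The Remmert reduction of $\hat X$ is a normal Stein space with collar $C$, hence it is $X$ by Hartogs. We obtain a proper map $p:\hat X\to X$ which is the identity on $C$ and an isomorphism over the complement of a finite set. Put
\[
F:=p\circ\sigma:\ \overline X\longrightarrow X.
\]
This map is generically injective, but it need not be injective.

Let $\tilde M=\bigcup_{k\in\Z}\gamma^kN$ be the infinite cyclic cover of $M$ defined by $\Sigma$, where the deck transformation $\gamma$ takes $\Sigma_+$ to $\Sigma_-$. Let $W$ be the interior of $\bigcup_{k\geq0}\gamma^kN$. The formula $q(\gamma^kz)=F^k(p(z))$, $z\in N$, is compatible with the gluing and defines a holomorphic map
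\[
q:W\longrightarrow X,\qquad q\circ\gamma=F\circ q,\qquad q|_C=\Id.
\]
Restricting to $C$, extending, and using the identity theorem, we obtain:

\begin{claim}\label{cl:descent}
Every holomorphic function on $W$ is the pullback of a unique holomorphic function on $X$. Every holomorphic 1-form on $W$ agrees over $X_{reg}$ with the pullback of a unique holomorphic 1-form on $X_{reg}$. \epf
\end{claim}

\begin{example}
For a Hopf manifold, choose a Hermitian norm with $\|D_0\gamma\|<1$. A small sphere centered at $0$ gives a global spherical shell. Here $X$ is a ball, $F=\gamma$, and $W=X\backslash0$. A compact connected submanifold $Y\subset H$ of dimension $\geq3$ meets a general small sphere in a strictly pseudoconvex hypersurface. Some component of it is non-separating, because otherwise $Y$ would lift to $\C^n$. Thus $Y$ has a global shell.
\end{example}

\begin{lemma}\label{lem:contr}
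There is $\kappa<1$ such that $\diam f(F^kX)\leq\kappa^k\diam f(X)$ for all bounded holomorphic functions $f$ on $X$. The sets $F^k(\overline X)$ shrink to a fixed point $x$. The eigenvalues $\alpha_i$ of $F^*$ on the Zariski cotangent space at $x$ satisfy $|\alpha_i|<1$.
\end{lemma}

\pf It suffices to prove the inequality for $k=1$. If no $\kappa$ works, Montel's theorem gives $f$ with $\diam f(F\overline X)=1\geq\diam f(X)$. This contradicts the open mapping theorem, since $F\overline X$ is compact in $X$. Bounded holomorphic functions separate the points of $X$, so the nested compact sets $F^k(\overline X)$ intersect in one point $x$. The maximal ideal at $x$ is generated by bounded holomorphic functions $f$ on $X$, and $f\circ F^k\to0$ uniformly for each of them. Hence the powers of $F^*$ on the cotangent space tend to $0$. \epf

We write $(\cO,\fm)$ for the local ring of $X$ at $x$, and $\Omega$ for the $\cO$-module of germs at $x$ of holomorphic 1-forms on $X_{reg}$. Some of the $\alpha_i$ may vanish.

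\subsection{Mall bundles: definition and gauge transformations}

\begin{definition}
Let $A:X\to G$ be holomorphic. Denote by $P_A$ the $G$-bundle on $M$ obtained from $W\times G$ by the identification $(z,a)\sim(\gamma z,A(q(z))a)$. A bundle isomorphic to some $P_A$ is {\bf a Mall bundle}, with {\bf factor of automorphy} $A$. Equivalently, its pullback to $W$ has a holomorphic section $s$ with
\begin{equation}\label{eq:mall}
\gamma(s(z))=s(\gamma z)\,A(q(z)).
\end{equation}
\end{definition}

By Claim \ref{cl:descent}, a vector bundle which is trivial on $\tilde M$ is Mall. For vector bundles on a Hopf manifold our definition says that the pullback extends to a vector bundle across $0$, which is the definition in \cite{OV}. If $A=g$ is constant, $P_g$ is the flat bundle with monodromy $g$.

For a $G$-valued map $h$ and a $\fg$-valued 1-form $\omega$, put
\[
A^h:=(F^*h)^{-1}Ah,\qquad \omega^h:=\Ad(h^{-1})\omega+h^{-1}dh.
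\]
Given a holomorphic connection on $P_A$, its form with respect to $s$ descends to a form $\omega$ on $X_{reg}$. Since the connection is $\gamma$-invariant, \eqref{eq:mall} gives
\begin{equation}\label{eq:inv}
\omega=\Ad(A^{-1})F^*\omega+A^{-1}dA.
\end{equation}
Replacing $s$ by $s\cdot(h\circ q)$ replaces $(A,\omega)$ by $(A^h,\omega^h)$. This operation preserves \eqref{eq:inv}, also when $h$ is only a germ at $x$.

For an ideal $J\subset\fm$, let $G(J):=\exp(\fg\otimes J)$. This is the group of germs of maps $(X,x)\to G$ which are equal to $1$ on the subspace defined by $J$.

\section{Holomorphic connections on a spherical shell}

\subsection{Two extension lemmas}

Extending a bundle by parallel transport along curves is an idea of Buchdahl and Harris \cite{BH}; see \cite{B2} for affine algebraic structure groups. We prove the two statements we need for arbitrary $G$.

\begin{lemma}\label{lem:shell}
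Let $S\subset\C^n$, $n\geq2$, be the unit ball or a shell $\{r<|z|<1\}$, $r\geq0$. Let $P$ be a $G$-bundle on $S$ with a holomorphic connection, and $a\in S$. Then each point of the fiber of $P$ over $a$ extends to a unique holomorphic section of $P$ which is parallel along $\ell\cap S$ for all complex lines $\ell\ni a$.
\end{lemma}

\pf The curve $\ell\cap S$ is connected, and a holomorphic connection on a curve is flat. We show that its monodromy is trivial. For the ball this is clear. For a shell, fix $r'$ with $|a|<r'<1$. Each line $\ell\ni a$ meets the sphere $|z|=r'$ in a circle which generates $\pi_1(\ell\cap S)$. Parametrize the lines by $t\mapsto a+tv$. For $v$ near a given vector, these circles are homotopic in $\ell\cap S$ to the images of one fixed loop in the $t$-plane. In a local trivialization at the base point, the holonomy along this loop is holomorphic in $v$. Hence the lines with trivial monodromy form an analytic subset of $\C P^{n-1}$. It contains the non-empty open set of lines which miss $\{|z|\leq r\}$, so it is all of $\C P^{n-1}$.

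Parallel transport from $a$ within the lines now defines a section. Locally in $z$ it is the transport along $t\mapsto a+t(z-a)$, with $t$ running over a fixed path from $0$ to $1$. Therefore it is holomorphic. \epf

\begin{lemma}\label{lem:remov}
Let $P$ be a $G$-bundle with a holomorphic connection on a manifold $U$, and $E\subset U$ a nowhere dense analytic subset. If the connection form $\omega$ of a holomorphic section $s$ over $U\backslash E$ extends holomorphically to $U$, then so does $s$.
\end{lemma}

\pf Near a point of $E$ choose a polydisc $\Delta'\times\Delta$, with coordinate $t$ on the disc $\Delta$, such that $\Delta'\times\{t_0\}$ misses $E$. In a local trivialization with connection form $\omega_1$, the section is a map $h$ with $\partial_th=h\,\omega(\partial_t)-\omega_1(\partial_t)\,h$. The equations $\partial_th_1=-\omega_1(\partial_t)h_1$ and $\partial_th_2=h_2\,\omega(\partial_t)$, with $h_i(\cdot,t_0)=1$, have holomorphic solutions on the whole polydisc. Each vertical disc meets $E$ in a discrete set, whose complement is connected. Thus $h=h_1\,h(\cdot,t_0)\,h_2$ outside $E$, and the right side is the extension. \epf

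\subsection{Bundles with a holomorphic connection are Mall}

\begin{proposition}\label{prop:mall}
If $\Sigma$ is spherical, every $G$-bundle $P$ on $M$ with a holomorphic connection is Mall.
\end{proposition}

\pstep We may take $C=\{r<|z|<1\}$. Fix $a\in C$, and let $s_0$ be a section of $P$ over $C\subset W$ given by Lemma \ref{lem:shell}. Its connection form extends to a form $\omega_0$ on the ball $X$. The open set $W_0:=(N\backslash\Sigma_+)\cup\gamma C$ of $W$ is also an open subset of $\hat X$, with $\gamma z$ identified with $\sigma(z)$ for $z\in C$, and $q=p$ on $W_0$. Use the section $\gamma s_0$ to glue $P|_{W_0}$ to the trivial bundle on $\sigma(X)$ with connection form $\sigma_*\omega_0$. We obtain a bundle $\hat P$ with connection on $\hat X$, in which $\gamma s_0$ extends to a section $s_1$ over $\sigma(X)$.

\step2 The map $p$ identifies $\hat P$ with a bundle on the complement of a finite subset of $X\backslash C$. Apply Lemma \ref{lem:shell} to small punctured balls, and the Hartogs theorem to the resulting connection forms. This extends the bundle and its connection to $X$. Lemma \ref{lem:shell} then gives a section $s$ over $X$ with $s(a)=s_0(a)$, and $s|_C=s_0$ by uniqueness. The pullback of its connection form is holomorphic on $\hat X$. By Lemma \ref{lem:remov}, $s$ defines a section of $\hat P$ over all of $\hat X$.

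Define $A:X\to G$ by $s_1(\sigma z)=s(\sigma z)A(z)$. Then $s|_{W_0}$ satisfies \eqref{eq:mall} for $z\in C$. The sets $\gamma^kW_0$, $k\geq0$, cover $W$. Only consecutive ones meet, and $\gamma^kW_0\cap\gamma^{k+1}W_0=\gamma^{k+1}C$. Therefore \eqref{eq:mall} extends $s$ inductively to $W$. \epf

\section{Invariant connections near the attracting point}

\subsection{The Euler derivation}

For $f\in\cO$, the function $f\circ F^k$ is defined on $X$ when $k$ is large. Define {\bf the rate of decay} of $f$ as
\[
\rho(f):=\limsup_{k\to\infty}\Big(\sup_X|f\circ F^k|\Big)^{1/k}.
\]
We have $\rho\leq1$, $\rho(ff')\leq\rho(f)\rho(f')$, $\rho(f+f')\leq\max(\rho(f),\rho(f'))$ and $\rho(F^*f)=\rho(f)$. By Lemma \ref{lem:contr}, $\rho\leq\kappa$ on $\fm$. Hence, for $0<\eps<1$,
\[
J_\eps:=\{f\in\cO\ |\ \rho(f)\leq\eps\}
\]
is a proper ideal containing a power of $\fm$. Let $Q_\eps:=\cO/J_\eps$, with maximal ideal $\fn_\eps$. This algebra is finite-dimensional and $F^*$ is injective on it. Thus {\em $F^*$ is an automorphism of $Q_\eps$}. Its eigenvalues on $\fn_\eps$ are non-empty products of non-zero $\alpha_i$'s.

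Fix a homomorphism $w$ from the multiplicative group generated by the non-zero $\alpha_i$ to $\R$, positive on these generators. If $x$ is a smooth point, we take $w=-\log|\cdot|$. If $x$ is singular, we take $w$ with integer values, obtained from $-\log|\cdot|$ by rational approximation and scaling.

\begin{definition}
{\bf The Euler derivation} $\delta$ of $Q_\eps$ is the operator acting as $w(\lambda)$ on the root space (generalized eigenspace) of $F^*$ with eigenvalue $\lambda$.
\end{definition}

Eigenvalues multiply when root vectors are multiplied, so $\delta$ is a derivation. It is a polynomial in $F^*$. In particular, it commutes with $F^*$ and preserves the powers of $\fn_\eps$. It is invertible on each of them, because $w(\alpha_i)>0$.

Next we define the contraction of a 1-form with $\delta$. Only Step 1 of the proof is needed for Hopf and Kato manifolds.

\begin{lemma}\label{lem:iota}
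The operator $F^*$ acts on $\Omega$, and there are $\cO$-linear maps $\iota=\iota_\eps:\Omega\to\fn_\eps$, compatible as $\eps$ varies, such that $\iota(df)=\delta f$ and $\iota F^*=F^*\iota$.
\end{lemma}

\pstep If $x$ is smooth, choose coordinates and put $\iota(\sum f_idz_i):=\sum f_i\,\delta z_i$. The identity $\iota(df)=\delta f$ holds for polynomials and on a high power of $\fm$, hence always. Since exact forms generate $\Omega$, the other properties follow.

\step2 Let $x$ be singular, so $n\geq3$. We use the theorem of van Straten and Steenbrink \cite[Theorem 1.3]{SS}: holomorphic forms of degree $\leq n-2$ on the smooth part of an $n$-dimensional isolated singularity extend holomorphically to a resolution. Fix a projective resolution $X'$ of the germ $(X,x)$. The non-constant map $F$ lifts to a meromorphic map to $X'$. A meromorphic map from a manifold pulls holomorphic forms back to holomorphic forms, so $F^*\Omega\subset\Omega$.

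Each algebra $\cO/\fm^l$ is the direct sum of the image and the kernel of a high power of $F^*$. In the limit, the completion splits as $\hat\cO=R\oplus I$, with $R$ a subring and $I$ an ideal. Let $\tau:\hat\cO\to R$ be the projection. The completion $\hat\cO$ of a normal analytic local ring is a normal domain. Its retract $R$ is then a normal local Noetherian domain. Indeed, if $a,b\in R$ and $a/b$ is integral over $R$, then $a=bb'$ with $b'\in\hat\cO$, and so $a=b\,\tau(b')$.

The map $\cO\to Q_\eps$ factors through $\tau$, because $F^*$ is injective on $Q_\eps$. The rule defining $\delta$ also defines a derivation of $R$. So it suffices to construct $\iota$ with values in the maximal ideal $\fm_R$. If $R=\C$, take $\iota=0$. Assume $R\neq\C$.

Let $K$ be the stalk at $x$ of the coherent sheaf of K\"ahler differentials. The derivation $\delta\tau$ induces an $\cO$-linear map $\iota:K\to\fm_R$ commuting with $F^*$; to see this, apply the universal property to each $R/\fm_R^l$. The kernel and cokernel of $K\to\Omega=K^{**}$ are killed by some power $\fm^e$. For $\theta\in\Omega$ choose $f\in\fm^e$ with $\tau(f)\neq0$, lift $f\theta$ to $K$, and put
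\[
\iota\theta:=\iota(f\theta)/\tau(f)\in\operatorname{Frac}R.
\]
Since $R$ is a domain, this does not depend on the choices and is $\cO$-linear. It commutes with $F^*$, which is an automorphism of $R$. It remains to show that $\iota\theta\in\fm_R$.

\step3 We have $R=\prod_{j\geq0}R_j$, where $\delta=j$ on $R_j$ and $R_0=\C$. The domain $\bigoplus R_j$ is generated by homogeneous lifts of a basis of $\fm_R/\fm_R^2$. By the Nullstellensatz it has a homomorphism $y$ to $\C$ which is non-zero on some $R_j$, $j>0$. Define
\[
c:R\to\C[[t]],\qquad c\Big(\sum f_j\Big):=\sum y(f_j)t^j .
\]
Then $c\,\delta=t\partial_t\,c$, and $c\tau$ is a non-constant formal arc in $(X,x)$. This arc lifts to $X'$ by the valuative criterion of properness. As $\theta$ is holomorphic on $X'$, its pullback to the arc is $b(t)dt$ with $b\in\C[[t]]$. Choosing $f\in\fm^e$ with $c\tau(f)\neq0$, we get
\begin{equation}\label{eq:arc}
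c(\iota(f\theta))=c\tau(f)\cdot t\,b(t).
\end{equation}

If $\dim R\geq2$, then $\fm_R^e\,\iota\theta\subset R$ implies $\iota\theta\in R$ by normality. By \eqref{eq:arc}, $c(\iota\theta)=tb(t)$ is not a unit, so $\iota\theta\in\fm_R$. If $\dim R=1$, then $R$ is a discrete valuation ring, and $c$ is injective and multiplies valuations by a positive integer. By \eqref{eq:arc}, $\iota\theta$ has positive valuation. \epf

\begin{definition}
A form $\theta\in\Omega$, or $\theta\in\fg\otimes\Omega$, is {\bf radial} if $\iota_\eps\theta=0$ for all $\eps$.
\end{definition}

\subsection{The radial gauge for a non-invertible contraction}

Fix a holomorphic map $A:X\to G$ and put $g:=A(x)$. Define $T:=\Ad(g^{-1})\otimes F^*$ on $\fg\otimes\fm$, and $T(h):=g^{-1}(F^*h)g$ on $G(\fm)$. Near $x$ we have $A=ge^u$ with $u\in\fg\otimes\fm$, and
\begin{equation}\label{eq:twist}
A^h=g\,T(h)^{-1}e^uh .
\end{equation}
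Call $\eps$ {\bf small} if $\eps\|\Ad(g^{-1})\|<1$. For small $\eps$ and $v\in\fg\otimes J_\eps$, the norms $\sup_X|T^kv|$ decay exponentially.

\begin{lemma}\label{lem:conv}
If $\eps$ is small and $u\in\fg\otimes J_\eps$, then $(ge^u)^h=g$ for some $h\in G(J_\eps)$. Moreover, any germ $h$ with $A^h=g$ extends to a solution of this equation on $X$.
\end{lemma}

\pf Put $h:=e^{-u}e^{-Tu}e^{-T^2u}\cdots$. A left-invariant Riemannian metric on $G$ is complete, and consecutive partial products are at distance at most $|T^ku|$. So the product converges uniformly near $x$. It lies in $G(J_\eps)$, since this is a closed condition on a finite jet. We have $h=e^{-u}T(h)$, and \eqref{eq:twist} gives the first claim.

The equation $h=A^{-1}(F^*h)g$, iterated $k$ times, expresses $h$ through $h\circ F^k$, which is defined on $X$ for large $k$. This gives the extension, and the equation persists by the identity theorem. \epf

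\begin{theorem}\label{thm:local}
Suppose that $\omega\in\fg\otimes\Omega$ satisfies \eqref{eq:inv}. Then there is a unique $h\in G(\fm)$ such that $A^h=g$ and $\omega^h$ is radial.
\end{theorem}

\pstep Fix a small $\eps$. For $v\in\fg\otimes\fm$, the formula for the differential of $\exp$ gives
\begin{equation}\label{eq:dexp}
\iota(e^{-v}de^v)=\sum_{j\geq0}\frac{(-\ad v)^j}{(j+1)!}\,\delta v
\quad\text{in }\fg\otimes Q_\eps .
\end{equation}
The operator in front of $\delta v$ is unipotent, and $\delta$ is invertible on $\fn_\eps$. Therefore
\begin{equation}\label{eq:kernel}
\iota(e^{-v}de^v)=0\quad\Longleftrightarrow\quad v\in\fg\otimes J_\eps .
\end{equation}

\step2 We first make $\iota\omega$ vanish. Suppose that $\iota\omega\in\fg\otimes\fn_\eps^l$; for $l=1$ this holds by Lemma \ref{lem:iota}. Choose $v\in\fg\otimes\fm^l$ with $\delta v=-\iota\omega$. By \eqref{eq:dexp}, $\iota(\omega^{\exp v})\in\fg\otimes\fn_\eps^{2l}$. As $\fn_\eps$ is nilpotent, finitely many gauge transformations give $\iota\omega=0$.

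In this gauge $\iota F^*\omega=F^*\iota\omega=0$, so \eqref{eq:inv} gives $\iota(A^{-1}dA)=0$. By \eqref{eq:kernel}, $A=ge^u$ with $u\in\fg\otimes J_\eps$. Lemma \ref{lem:conv} makes $A$ equal to $g$ by a transformation in $G(J_\eps)$, which preserves the condition $\iota\omega=0$ by \eqref{eq:kernel}. We have found $h_\eps\in G(\fm)$ with $A^{h_\eps}=g$ and $\iota_\eps(\omega^{h_\eps})=0$.

\step3 Suppose that $h_\eps e^v$ has the same two properties. The first gives $Tv=v$. The second gives $v\in\fg\otimes J_\eps$, by \eqref{eq:kernel}. Then $v=T^kv\to0$, so $h_\eps$ is unique. For $\eps'<\eps$, the map $h_{\eps'}$ also has these two properties. Hence $h_\eps$ does not depend on $\eps$, and $\omega^{h_\eps}$ is radial. \epf

\section{Flat connections on resonant Mall bundles}

\subsection{Resonance and the flatness criterion}

\begin{definition}
An element $g\in G$ has {\bf a resonance of order} $l\geq1$ if $T$ has the eigenvalue $1$ on $\fg\otimes\fm^l/\fm^{l+1}$. Let $d=d(g)$ be the highest order of a resonance, with $d=0$ if there are none.
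\end{definition}

The space $\fm^l/\fm^{l+1}$ is a quotient of $\operatorname{Sym}^l(\fm/\fm^2)$. So a resonance of order $l$ implies that some product of $l$ of the $\alpha_i$ (repetitions allowed) is an eigenvalue of $\Ad(g)$. This shows that $d$ is finite. If $x$ is smooth, the converse also holds, and for $G=\GL_r(\C)$ we recover \eqref{eq:res}.

\begin{theorem}\label{thm:criterion}
Let $M$ have a global shell which is spherical, or let $M$ have any global shell and $n\geq3$. Let $P_A$ be a Mall $G$-bundle on $M$, $g=A(x)$, and $d=d(g)$. The following are equivalent.
\begin{description}
\item[(i)] $P_A$ admits a holomorphic connection.
\item[(ii)] $P_A$ is flat.
\item[(iii)] $A^h=g$ for some holomorphic $h:X\to G$ with $h(x)=1$.
\item[(iv)] $A^h\in g\,G(\fm^{d+1})$ for some $h\in G(\fm)$.
\end{description}
\end{theorem}

\pf The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are clear. Theorem \ref{thm:local} and Lemma \ref{lem:conv} give (i)$\Rightarrow$(iii).

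Assume (iv). After a gauge transformation near $x$, we have $A=ge^u$ with $u\in\fg\otimes\fm^l$ and $l>d$. For $v\in\fg\otimes\fm^l$, formula \eqref{eq:twist} gives
\begin{equation}\label{eq:homol}
A^{\exp v}\equiv g\exp\big(u+(1-T)v\big)\mod\fm^{l+1}.
\end{equation}
Since $1-T$ is invertible on $\fg\otimes\fm^l/\fm^{l+1}$, we can increase $l$ by one. We repeat this until $\fm^l\subset J_\eps$ for a fixed small $\eps$, and apply Lemma \ref{lem:conv} to get (iii). \epf

\begin{remark}
For a vector bundle, (iv) is the linear system
\[
Ah\equiv(h\circ F)\,g\mod\fm^{d+1},\qquad h(x)=\Id,
\]
for the $d$-jet of a matrix function $h$. For $d=0$, condition (iv) always holds. Thus non-resonant Mall $G$-bundles are flat on all the manifolds considered here.
\end{remark}

The $d$-jets at $x$ of the maps $g^{-1}A$ with $A(x)=g$ form the unipotent algebraic group $U:=G(\fm)/G(\fm^{d+1})$, with Lie algebra $\mathfrak u=\fg\otimes\fm/\fm^{d+1}$. Every jet occurs, because $X$ is Stein.

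\begin{corollary}\label{cor:sharp}
There is a closed smooth algebraic subvariety $Z\subset U$, of codimension $\dim\ker(1-T)|_{\mathfrak u}$, such that $P_A$ admits a holomorphic connection if and only if the jet of $g^{-1}A$ lies in $Z$. In particular, all Mall bundles $P_A$ with $A(x)=g$ admit holomorphic connections if and only if $g$ has no resonances.
\end{corollary}

\pf Let $U$ act on itself by $a\mapsto T(h)^{-1}ah$. By \eqref{eq:twist}, condition (iv) says that the jet lies in the orbit $Z$ of $1$. Orbits of unipotent groups on affine varieties are closed \cite{Ros}. The codimension of $Z$ equals the dimension of the stabilizer, which is $\exp\ker(1-T)|_{\mathfrak u}$. This dimension is positive exactly when there is a resonance. \epf

\begin{example}
On any Hopf manifold, $g=\diag(\alpha_1,1)$ is resonant, so there are Mall bundles of rank 2 without holomorphic connections. For $\gamma=\lambda\Id$ one can take
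\[
A(z)=\begin{pmatrix}\lambda&z_1\\0&1\end{pmatrix}.
\]
Here $u=\lambda^{-1}z_1E_{12}$ is fixed by $T$, and $T$ is diagonalizable on $\fg\otimes\fm/\fm^2$. Thus $u$ is not in the image of $1-T$, and (iv) fails by \eqref{eq:homol} with $l=1$.
\end{example}

\subsection{The canonical flat connection}

In this subsection $\Sigma$ is spherical. Then $\pi_1(M)=\Z$ by \cite{K1}, and $\tilde M$ is the universal cover. A holomorphic 1-form on $\tilde M$ descends to $X$ by Claim \ref{cl:descent}; call it {\bf radial} if its germ at $x$ is radial. An automorphism of $M$ need not preserve $\Sigma$, so the next statement requires a proof.

\begin{lemma}\label{lem:intrinsic}
Any lift $\varphi:\tilde M\to\tilde M$ of an automorphism of $M$ preserves the space of radial forms.
\end{lemma}

\pstep We have $\varphi\gamma\varphi^{-1}=\gamma^{\pm1}$. If the sign is negative, $\varphi$ exchanges the two ends of $\tilde M$. Then, for large $k$, $W\cap\gamma^k\varphi(W)$ is a relatively compact connected strictly pseudoconvex domain with two boundary components. In dimension $\geq2$ the boundary of such a domain is connected \cite{KR}. Therefore $\varphi$ commutes with $\gamma$. Since $N$ is compact, it follows that
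\begin{equation}\label{eq:shift}
\gamma^jW\subset\varphi(W)\subset\gamma^{-j}W\quad\text{for some }j.
\end{equation}

\step2 Let $\cE$ be the direct limit of the rings of holomorphic functions on $\gamma^kW$, $k\to+\infty$. The map $q^*$ embeds $\cO$ in $\cE$ and intertwines $F^*$ with $\gamma^*$. By Claim \ref{cl:descent}, each element of $\cE$ is carried into $\cO$ by a power of $\gamma^*$. The formula
\[
\rho(f)=\limsup_{k\to\infty}\Big(\sup_{\gamma^kW}|f|\Big)^{1/k}
\]
defines a $\gamma^*$-invariant function on $\cE$. It agrees with $\rho$ on $\cO$ by the maximum principle, since $q(W)\supset C$. We obtain an injection $Q_\eps\to\cE/\{\rho\leq\eps\}$. It is onto: $\gamma^*$ is bijective on the source and injective on the target, and a power of it carries any given element of the target into the source.

By \eqref{eq:shift}, $\varphi^*$ acts on $\cE$ and preserves $\rho$. So it acts on $Q_\eps$, commuting with $\gamma^*$ and hence with $\delta$. A holomorphic 1-form $\theta$ on $\tilde M$ can be written on some $\gamma^kW$ as $\sum f_i\,df_i'$ with $f_i,f_i'\in\cE$. For any such expression $\iota\theta=\sum f_i\,\delta f_i'$, as one sees after applying a power of $\gamma^*$. Thus $\iota\varphi^*\theta=\varphi^*\iota\theta$. \epf

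\begin{theorem}\label{thm:main}
Let $M$ be a compact connected complex manifold of dimension $n\geq2$, let $G$ be a complex Lie group, and let $P$ be a $G$-bundle on $M$.
\begin{description}
\item[(a)] Suppose that $M$ has a global spherical shell. Then $P$ admits a holomorphic connection if and only if it is flat, and if and only if $P\cong P_A$ with $A$ satisfying condition (iv) of Theorem \ref{thm:criterion}.
\item[(b)] In the same setting, each holomorphic connection $\nabla$ on $P$ determines a unique flat holomorphic connection $\nabla^\flat$ on $P$ such that the form of $\nabla$ with respect to a $\nabla^\flat$-parallel section over $\tilde M$ is radial. If $\nabla$ is flat, then $\nabla^\flat=\nabla$. Every automorphism of $(P,\nabla)$ covering an automorphism of $M$ preserves $\nabla^\flat$.
\item[(c)] Suppose only that a finite unramified cover of $M$ has a global spherical shell. If $P$ admits a holomorphic connection, then $P$ is flat.
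\end{description}
\end{theorem}

\pstep Part (a) follows from Proposition \ref{prop:mall} and Theorem \ref{thm:criterion}.

\step2 By Proposition \ref{prop:mall}, Theorem \ref{thm:local} and Lemma \ref{lem:conv}, there is a section $s$ over $W$ with a constant factor of automorphy $g$ and a radial connection form $\omega$. It extends to $\tilde M$ by $\gamma(s(z))=s(\gamma z)g$. The flat connection for which $s$ is parallel descends to $M$; this is $\nabla^\flat$.

Let $s'=sh$ be a parallel section of another flat connection on $P$ with the same property. The form $h^{-1}dh$ descends to the ball $X$ and satisfies the Maurer--Cartan equation. Integrating it, we get $h|_W=h_0\circ q$ with $h_0:X\to G$. Multiplying $s'$ by a constant, we may assume that $h_0(x)=1$. The factor of automorphy $(F^*h_0)^{-1}gh_0$ of $s'$ is constant, and its value at $x$ is $g$. Also $\omega^{h_0}$ is radial. The uniqueness in Theorem \ref{thm:local} gives $h_0=1$. So $\nabla^\flat$ is unique. The other claims of (b) follow from uniqueness and Lemma \ref{lem:intrinsic}.

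\step3 A connected finite cover of a manifold with a global spherical shell is a quotient of its universal cover by a power of $\gamma$, so it has such a shell too. In (c) we may therefore assume that the cover $M_1\to M$ is Galois. Its deck group acts on the pullback of $(P,\nabla)$. By (b) it preserves $\nabla^\flat$, which then descends to $P$. \epf

\section{Holomorphic connections on Hopf manifolds}

Let $H=(\C^n\backslash0)/\langle\gamma\rangle$, $n\geq2$. By the Poincar\'e--Dulac theorem \cite{Ar}, we may assume that $\gamma$ is a polynomial automorphism which commutes with the semisimple part $D=\diag(\alpha_1,\dots,\alpha_n)$ of its differential at $0$. Put $w_i:=-\log|\alpha_i|$ and $\xi:=\sum w_iz_i\frac{\partial}{\partial z_i}$.

On jets at $0$, the operator $D^*$ is the semisimple part of $\gamma^*$. Hence $\xi$ is $\gamma$-invariant and induces $\delta$. There is $b>0$ such that $\gamma^k(X)$ contains the ball of radius $b^k$ for $k\geq1$. So $\rho(f)>0$ for $f\neq0$, and $\bigcap_\eps J_\eps=0$. It follows that a form $\theta$ is radial if and only if $\theta(\xi)=0$.

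\begin{theorem}\label{thm:hopf}
Let $G$ be a complex Lie group.
\begin{description}
\item[(a)] Isomorphism classes of $G$-bundles with holomorphic connection on $H$ correspond bijectively to $G$-conjugacy classes of pairs $(g,\omega)$, where $g\in G$ and $\omega$ is a polynomial $\fg$-valued 1-form on $\C^n$ with
\[
\gamma^*\omega=\Ad(g)\,\omega,\qquad\omega(\xi)=0 .
\]
The pair $(g,\omega)$ corresponds to $P_g$ with connection form $\omega$. This connection is flat if and only if $\omega=0$.
\item[(b)] The bundle $P_g$ has a holomorphic connection with non-zero curvature if and only if $\Ad(g)$ has an eigenvalue $\alpha_1^{k_1}\cdots\alpha_n^{k_n}$, $k_i\in\Z^{\geq0}$, with at least two of the $k_i$ non-zero.
\end{description}
\end{theorem}

\pstep Let $\Omega_\mu$ be the $\mu$-eigenspace of $D^*$ on polynomial 1-forms. It is finite-dimensional and $\gamma^*$-invariant, and $\mu$ is the only eigenvalue of $\gamma^*$ on it. Proposition \ref{prop:mall}, Theorem \ref{thm:local} and Lemma \ref{lem:conv} bring any $(P,\nabla)$ to the form $(g,\omega)$ with $\omega$ holomorphic near $0$ and satisfying the two equations. The component of its Taylor series in $\fg\otimes\Omega_\mu$ vanishes unless $\mu$ is an eigenvalue of $\Ad(g)$. Therefore $\omega$ is polynomial.

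An isomorphism between two such pairs is a map $h:\C^n\backslash0\to G$ with $g'=(\gamma^*h)^{-1}gh$ and $\omega'=\omega^h$. It extends to $0$ by Lemma \ref{lem:remov}. After conjugating one of the pairs, $h(0)=1$. Then $g'=g$, and $h=1$ by Theorem \ref{thm:local}.

Since $\omega(\xi)=0$, the contraction of the curvature $d\omega+\frac12[\omega,\omega]$ with $\xi$ is the Lie derivative $L_\xi\omega$. On a non-zero $\Omega_\mu$ the operator $L_\xi$ is the scalar $-\log|\mu|>0$. Hence the curvature vanishes only when $\omega=0$. This proves (a).

\step2 The radial gauge does not change $g$. So $P_g$ has a non-flat connection if and only if the equations in (a) have a non-zero solution for this $g$. Let $V_\mu\subset\Omega_\mu$ be the kernel of the contraction with $\xi$; it is $\gamma^*$-invariant. A non-zero solution requires $V_\mu\neq0$ for some eigenvalue $\mu$ of $\Ad(g)$. Conversely, for such $\mu$, the tensor product of a $\mu$-eigenvector of $\Ad(g)$ and an eigenvector of $\gamma^*$ in $V_\mu$ is a solution.

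The space $\Omega_\mu$ is spanned by the forms $z^k\,dz_i/z_i$ with $\alpha^k=\mu$ and $k_i>0$. If all these monomials $z^k$ are powers of single variables, the contraction with $\xi$ is injective on $\Omega_\mu$. If instead some $k$ has $k_i,k_j>0$ with $i\neq j$, then
\[
z^k\Big(w_j\frac{dz_i}{z_i}-w_i\frac{dz_j}{z_j}\Big)
\]
is a non-zero element of $V_\mu$. This proves (b). \epf

For example, for $\gamma=\lambda\Id$ and $g=\diag(\lambda^2,1)$, the form $(z_1dz_2-z_2dz_1)E_{12}$ defines a holomorphic connection on $P_g$ with curvature $2\,dz_1\wedge dz_2\,E_{12}$.

\end{document}
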